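\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Knn}{\mathcal{K}_n^n}
\newcommand{\Pnn}{\mathcal{P}_n^n}
\newcommand{\Mc}{\mathsf{M}^{\mathrm{cvx}}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Lim}{\mathsf{L}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
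\newcommand{\warrow}{\overset{w}{\rightarrow}}

\title{Small Perturbations of Polytopes via Gauge Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kipp's characterization of the signed measures that arise as infinitesimal perturbations of a polytope. Gauge functions reduce the problem to describing the weak limits of convex densities on a single facet, and these limits are determined by a scaling argument.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\Knn$ is the set of compact convex subsets of $\R^n$ with non-empty interior, and $\Pnn$ is the set of polytopes in $\Knn$. For a polytope $Q$, we write $\Phi(Q)$ for its set of non-empty proper faces and $\Phi_m(Q)$ for its set of $m$-dimensional faces. Signed measures are finite Borel measures of arbitrary sign. For signed measures on a fixed compact set, weak convergence $\mu_i \warrow \mu$ means that $\int \phi \dint\mu_i \to \int \phi \dint \mu$ for every continuous function $\phi$.

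Many functionals on $\Knn$, among them the isotropic constant, are smooth functions of finitely many integrals $\int_K \phi \dint x$. A first-order condition for an extremal body $K$ is obtained by differentiating these integrals along a deformation of $K$. For instance, Rademacher \cite{rad16} tilted facets in order to rule out all simplicial polytopes other than simplices as maximizers of the isotropic constant. To find every condition of this kind, one has to know which derivatives are possible.

\begin{definition}
Let $K \in \Knn$. A signed measure $\mu$ on $\bd K$ is a \emph{small perturbation} of $K$ if there is a family $(K_t)_{t \in [0,1]}$ in $\Knn$ with $K_0=K$ and
\[
\lim_{t \to 0^+} \frac1t \left( \int_{K_t} \phi \dint x - \int_K \phi \dint x \right) = \int \phi \dint \mu \quad \text{for all } \phi \in C(\R^n).
\]
Such a family is said to \emph{realize} $\mu$. The small perturbations of $K$ form the set $\W(K)$, and $\W^\pm(K) \coloneqq \W(K) \cap -\W(K)$ consists of the \emph{reversible} ones.
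\end{definition}

The terminology is taken from \cite{kip24}; the underlying notion of derivative is due to Pflug \cite{pfl96}. Weisshaupt \cite{wei01} proved that every concave Lipschitz function on $K$ is the surface density of a small perturbation. For polytopes, Kipp \cite{kip24} determined $\W(K)$ completely, in terms of the following classes of measures.

\begin{definition}
For an integer $k \geq 2$, a real function $f$ on a convex set is \emph{$\frac1k$-convex} if $f \geq 0$ and $f^{1/k}$ is convex. For $k=1$, the term means convex, with no condition on the sign. Given a polytope $Q$, let $\vol_Q$ be the Lebesgue measure of $\aff Q$ restricted to $Q$ (a unit mass if $Q$ is a point). We set
\[
\Mc_{1/k}(Q) \coloneqq \left\{ f \vol_Q \;\middle|\; f \colon \relint Q \to \R \text{ is integrable and $\tfrac1k$-convex} \right\}.
\]
\end{definition}

The purpose of this note is to give a simpler proof of the main result of \cite{kip24}.

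\begin{theorem}[Kipp] \label{thm_main}
For every $P \in \Pnn$, we have
\begin{equation} \label{eq_main}
\W(P) = \sum_{G \in \Phi(P)} -\Mc_{1/(n-\dim G)}(G).
\end{equation}
The sum is direct, and $\W(P)$ is a convex cone.
\end{theorem}

The description of the reversible perturbations in \cite{kip24} is an immediate consequence. Since the sum is direct and $\frac1k$-convex functions are non-negative for $k \geq 2$, only the facets can contribute to $\W^\pm(P)$, with densities that are both convex and concave.

\begin{corollary}
For $P \in \Pnn$, the set $\W^\pm(P)$ consists of the measures $\sum_{F \in \Phi_{n-1}(P)} f_F \vol_F$ with affine functions $f_F$. It is a vector space of dimension $n \cdot \#\Phi_{n-1}(P)$.
\end{corollary}

The only earlier proof of Theorem \ref{thm_main} that we know of is the original one. It constructs perturbations by climbing the face lattice one dimension at a time, with error estimates in a generalized Wasserstein norm. For the converse, it first treats the facets and then needs three more stages for the lower-dimensional faces: the sign of the measure is determined, a concave density is obtained from a sharpened Brunn--Minkowski inequality, and the correct exponent is obtained from projective transformations.

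Our proof separates the geometry from the measure theory. For a polytope $Q$, let
\[
\Lim(Q) \coloneqq \{ \nu \mid \nu_i \warrow \nu \text{ for some sequence } (\nu_i)_i \text{ in } \Mc_1(Q) \}.
\]
This is a convex cone because $\Mc_1(Q)$ is one. We prove the two identities
\begin{align}
\W(P) &= -\sum_{F \in \Phi_{n-1}(P)} \Lim(F), \label{eq_reduction}\\
\Lim(Q) &= \sum_{G \in \Phi(Q) \cup \{Q\}} \Mc_{1/(\dim Q - \dim G+1)}(G). \label{eq_limits}
\end{align}
The first holds because $\bd K_t$ is displaced, to first order, by the difference of the gauge functions of $P$ and $K_t$, and this difference is concave on each facet of $P$. The second rests on the observation that a local average of a convex function near a face $G$ is \emph{jointly} convex in the position along $G$ and the scale transversal to $G$. This property passes to weak limits, and it gives the sign, the density and the exponent for faces of all dimensions at once. We need neither optimal transport, nor a Brunn--Minkowski inequality, nor projective transformations, and no result of \cite{kip24} is assumed.

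Several ingredients have precedents. Gauge functions are a familiar way of handling convexity constraints, see \cite{ln09}, and Kipp interpolates them in his later paper \cite{kip24b}. Our realizing families are radial analogues of those in \cite[Constr.~3.3 and Prop.~4.1]{kip24}. The standard Lemma \ref{lemma_polyhedral} plays the role of \cite[Lem.~5.3]{kip24}, and the densities in Section \ref{sect_concentration} are modelled on \cite[Lem.~5.4]{kip24}. Lemma \ref{lemma_root} is a variant of Fillastre's idea \cite{fil17} of combining convexity with homogeneity, on which the projective argument of \cite{kip24} is also based. Our contribution is the splitting into \eqref{eq_reduction} and \eqref{eq_limits}, together with the scaling argument.

The note has three further sections. Section \ref{sect_gauge} establishes \eqref{eq_reduction}. Section \ref{sect_concentration} contains the constructive half of \eqref{eq_limits}. In Section \ref{sect_limits}, we prove the other half and deduce Theorem \ref{thm_main}.

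\section{Gauge functions and small perturbations} \label{sect_gauge}

In this section, we pass from families of convex bodies to sequences of convex functions on the facets.

\begin{proposition} \label{prop_reduction}
The identity \eqref{eq_reduction} holds for every $P \in \Pnn$.
\end{proposition}

After a translation, we may assume that $0 \in \interior P$. The \emph{gauge function} of a body $K \in \Knn$ with $0 \in \interior K$ is the convex function $\norm{x}_K \coloneqq \min\{s \geq 0 \mid x \in sK\}$. We equip $\bd P$ with the \emph{cone measure}
\[
\sigma \coloneqq \sum_{F \in \Phi_{n-1}(P)} \dist(0,\aff F) \cdot \vol_F
\]
and denote the norm of $L^1(\sigma)$ by $\norm{\cdot}_1$. For $\phi \in C(\R^n)$ and $\eta \in (0,\frac12]$, let
\[
\omega_\phi(\eta) \coloneqq \max \left\{ \left|s^{-n-1}\phi(x/s) - \phi(x)\right| \;\middle|\; x \in \bd P,\ |s-1| \leq \eta \right\}.
\]
By uniform continuity, $\omega_\phi(\eta) \to 0$ as $\eta \to 0$.

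\begin{lemma} \label{lemma_linearization}
Let $K \in \Knn$ with $0 \in \interior K$, and suppose that $u \coloneqq \norm{\cdot}_K - 1$ satisfies $|u| \leq \eta \leq \frac12$ on $\bd P$. Then $\norm{u}_1 \leq 2^{n+1} \vol(K \triangle P)$ and
\[
\left| \int_K \phi \dint x - \int_P \phi \dint x + \int \phi u \dint \sigma \right| \leq \omega_\phi(\eta) \cdot \norm{u}_1 \quad \text{for all } \phi \in C(\R^n).
\]
\end{lemma}

\begin{proof}
Write the points of $\R^n \setminus \{0\}$ as $x/s$ with $x \in \bd P$ and $s>0$. In these polar coordinates, the Lebesgue measure is $s^{-n-1} \dint s \dint \sigma(x)$, the body $P$ is given by $s \geq 1$, and $K$ is given by $s \geq 1+u(x)$. Hence
\begin{align*}
\vol(K \triangle P) &= \int_{\bd P} \left| \int_1^{1+u(x)} s^{-n-1} \dint s \right| \dint \sigma(x),\\
\int_K \phi \dint x - \int_P \phi \dint x &= -\int_{\bd P} \int_1^{1+u(x)} s^{-n-1} \phi(x/s) \dint s \dint \sigma(x).
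\end{align*}
Both estimates follow, since $|s-1| \leq \eta$ in the inner integrals.
\end{proof}

We also need polyhedral approximation from below.

\begin{lemma} \label{lemma_polyhedral}
Let $Q$ be a polytope and $g \colon \relint Q \to \R$ convex. There is an increasing sequence of functions $g_j \colon \aff Q \to \R$, each a maximum of finitely many affine functions, that converges to $g$ pointwise on $\relint Q$.
\end{lemma}

\begin{proof}
Choose affine minorants $a_1,a_2,\dots$ that touch $g$ at a dense sequence of points of $\relint Q$, and put $g_j \coloneqq \max\{a_1,\dots,a_j\}$. On $\relint Q$, the limit is finite and convex, hence continuous. It agrees with $g$ on a dense set and therefore everywhere.
\end{proof}

Finally, we recall a classical result from \cite{sw65}.

\begin{theorem}[Shephard--Webster] \label{thm_sw}
If $K,K_1,K_2,\ldots \in \Knn$ and $\vol(K_i \triangle K) \to 0$, then $K_i \to K$ in the Hausdorff metric.
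\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop_reduction}]
Suppose first that $(K_t)_{t \in [0,1]}$ realizes $\mu$. On the space $C_0(\R^n)$, the functionals $\phi \mapsto i\,(\int_{K_{1/i}} \phi \dint x - \int_P \phi \dint x)$ converge pointwise. Their norms $i \cdot \vol(K_{1/i} \triangle P)$ are therefore bounded, by the uniform boundedness principle. Theorem \ref{thm_sw} gives $K_{1/i} \to P$. Thus $0 \in \interior K_{1/i}$ for large $i$, and $\norm{\cdot}_{K_{1/i}} \to 1$ uniformly on $\bd P$. By Lemma \ref{lemma_linearization}, the functions
\[
w_i \coloneqq i \cdot \big(\norm{\cdot}_{K_{1/i}} - 1\big)
\]
are bounded in $L^1(\sigma)$ and satisfy $w_i \sigma \warrow -\mu$. They are convex on every facet $F$, so $w_i \sigma|_F \in \Mc_1(F)$. By the Banach--Alaoglu theorem, there is a subsequence along which $w_i\sigma|_F$ converges weakly for every facet $F$. The limits lie in the cones $\Lim(F)$ and add up to $-\mu$.

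Conversely, let $\nu \in \sum_F \Lim(F)$. Then $w_i \sigma \warrow \nu$ for certain $w_i \in L^1(\sigma)$ that are convex on the relative interior of each facet. The norms $\norm{w_i}_1$ are bounded, again by the uniform boundedness principle. Using Lemma \ref{lemma_polyhedral} and dominated convergence, we modify $w_i$ by at most $1/i$ in $L^1(\sigma)$ so that it agrees on each $\relint F$ with a maximum $p_{i,F}$ of finitely many affine functions. Since $0 \notin \aff F$, we can take these to be linear functions on $\R^n$.

Let $\ell_F$ be the linear function that equals $1$ on $F$, and define
\[
N_{i,t} \coloneqq \max_{F \in \Phi_{n-1}(P)} \left( \ell_F + t \, p_{i,F} \right) \quad \text{for } t>0.
\]
On $\bd P$, we have $\max_F \ell_F = 1$ and hence $|N_{i,t}-1| \leq A_i t$, with $A_i$ independent of $t$. At a point $x \in \relint F$, we have $\ell_{F'}(x)<1$ for all facets $F' \neq F$, so $N_{i,t}(x) = 1+t w_i(x)$ once $t$ is small enough. By dominated convergence, $(N_{i,t}-1)/t \to w_i$ in $L^1(\sigma)$ as $t \to 0^+$. We can thus choose numbers $t_i \in (0,1)$, strictly decreasing to $0$, such that
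\begin{equation} \label{eq_choice}
\max_{\bd P} |N_{i,t}-1| \leq \frac{1}{2i} \quad \text{and} \quad \left\| \frac{N_{i,t}-1}{t} - w_i \right\|_1 \leq \frac1i \quad \text{for } 0<t \leq t_i.
\end{equation}
For $t \in (t_{i+1},t_i]$, the function $N_{i,t}$ is a maximum of finitely many linear functions and is positive on $\bd P$. It is therefore the gauge function of a polytope $K_t \in \Pnn$. For $t=0$ and $t>t_1$, let $K_t \coloneqq P$. By \eqref{eq_choice}, as $t \to 0^+$, the functions $v_t \coloneqq (\norm{\cdot}_{K_t}-1)/t$ stay bounded in $L^1(\sigma)$, the functions $t v_t$ tend to $0$ uniformly on $\bd P$, and $v_t \sigma \warrow \nu$. Lemma \ref{lemma_linearization} now shows that $(K_t)_{t \in [0,1]}$ realizes $-\nu$.
\end{proof}

\section{Concentration of convex densities on a face} \label{sect_concentration}

We turn to \eqref{eq_limits}. In this section and the next, $Q$ is a polytope, $G \in \Phi(Q) \cup \{Q\}$, and
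\[
m \coloneqq \dim G, \qquad c \coloneqq \dim Q - m.
\]
Our present goal is to make convex densities on $Q$ concentrate on $G$.

\begin{proposition} \label{prop_concentration}
We have $\Mc_{1/(c+1)}(G) \subset \Lim(Q)$.
\end{proposition}

Choose orthonormal coordinates $(y,z) \in \R^m \times \R^c$ on $\aff Q$ in which $\aff G = \{z=0\}$, and regard $G$ as a subset of $\R^m$. The space $\R^0$ is understood to be a point of measure $1$. The facets of $Q$ that contain $G$ correspond to inequalities $\lambda_j(z) \geq 0$ with linear functions $\lambda_j$, and these inequalities define a convex cone $C \subset \R^c$ with non-empty interior. All other facet inequalities of $Q$ are strict on $\relint G$. Consequently,
\begin{equation} \label{eq_local}
Q \subset \R^m \times C, \text{ and the two sets coincide near each point of } \relint G.
\end{equation}
The hyperplanes $\{\lambda_j(z)=0\}$ intersect in $\aff G$, so $\lambda \coloneqq \sum_j \lambda_j$ is positive on $C \setminus \{0\}$. Writing $a_+ \coloneqq \max\{a,0\}$, we obtain by homogeneity a constant $\kappa \in (0,\infty)$ with
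\begin{equation} \label{eq_kappa}
\int_C (a-\lambda(z))_+ \dint z = \kappa \, a^{c+1} \quad \text{for all } a \geq 0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_concentration}]
The case $c=0$ is trivial, so let $c \geq 1$. We have to approximate $g^{c+1}\vol_G$, where $g \geq 0$ is convex on $\relint G$ and $g^{c+1}$ is integrable.

Assume first that $g$ is the restriction of a convex function $\R^m \to [0,\infty)$. For $\eps>0$, the function
\[
w_\eps(y,z) \coloneqq \frac{1}{\kappa\, \eps^c} \left( g(y) - \frac{\lambda(z)}{\eps} \right)_+
\]
is convex and non-negative. For continuous $\phi$, a dilation of the variable $z$ gives
\[
\int_Q \phi\, w_\eps \dint y \dint z = \frac1\kappa \int_{\R^m \times C} \One_Q(y,\eps z)\, \phi(y,\eps z)\, \big(g(y)-\lambda(z)\big)_+ \dint y \dint z.
\]
The integrands on the right are uniformly bounded and vanish outside a fixed bounded set. As $\eps \to 0$, the factor $\One_Q(y,\eps z)$ tends to $1$ for $y \in \relint G$ by \eqref{eq_local}, and it tends to $0$ for $y \notin G$ because $Q$ is closed. Dominated convergence and \eqref{eq_kappa} yield $w_\eps \vol_Q \warrow g^{c+1} \vol_G$.

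For general $g$, take $g_j$ from Lemma \ref{lemma_polyhedral}. The first case applies to each $(g_j)_+$, and $(g_j)_+^{c+1} \to g^{c+1}$ in $L^1(\vol_G)$ by monotone convergence. All measures involved are positive, and weak convergence of finite positive measures on $Q$ is metrizable. Hence a diagonal sequence of the approximating measures converges weakly to $g^{c+1}\vol_G$.
\end{proof}

\section{Weak limits of convex densities} \label{sect_limits}

It remains to show that convex densities cannot concentrate in any other way. We keep the notation of Section \ref{sect_concentration}.

\begin{proposition} \label{prop_limits}
If $\nu \in \Lim(Q)$, then $\nu|_{\relint G} \in \Mc_{1/(c+1)}(G)$.
\end{proposition}

The exponent comes from the following observation.

\begin{lemma} \label{lemma_root}
Let $U$ be convex and $f \colon U \to \R$. If $(x,r) \mapsto r^{-c} f(x)$ is convex on $U \times (0,\infty)$, then $f$ is convex and $\frac{1}{c+1}$-convex.
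\end{lemma}

\begin{proof}
Setting $r=1$ shows that $f$ is convex, which settles the case $c=0$. If $c \geq 1$, then convexity in $r$ forces $f \geq 0$. The convex set $\{(x,r) \in U \times (0,\infty) \mid r^{-c}f(x) - r<0\}$ is then the strict epigraph of $f^{1/(c+1)}$.
\end{proof}

To remove a smoothing, we use a standard fact about convex functions \cite[Thm.~10.8]{roc70}.

\begin{theorem} \label{thm_rockafellar}
Let $U \subset \R^m$ be open and convex. A sequence of convex functions $U \to \R$ that has a finite limit at every point of a dense subset of $U$ converges locally uniformly on $U$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop_limits}]
Let $w_i \vol_Q \warrow \nu$, where the $w_i$ are integrable and convex on $\relint Q$. We view $\nu_G \coloneqq \nu|_G$ as a signed measure on $\R^m$. For $\delta>0$, let $\varphi_\delta$ be the probability density on $\R^m$ proportional to $(\delta-|y|)_+$, and let
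\[
f_\delta(x) \coloneqq \int \varphi_\delta(y-x) \dint \nu_G(y).
\]
Fix an open convex set $U \subset \R^m$ with closure in $\relint G$. By \eqref{eq_local} and compactness, there is a $\rho>0$ such that $Q$ and $\R^m \times C$ coincide in the region $\{\dist(y,U)<\rho,\ |z|<\rho\}$.

We first show that $f_\delta$ is convex and $\frac{1}{c+1}$-convex on $U$ whenever $\delta<\rho$. Put $\psi(z) \coloneqq (1-|z|)_+$. For $(x,r) \in U \times (0,\rho)$, a change of variables gives
\begin{multline} \label{eq_key}
r^{-c} \int_Q \varphi_\delta(y-x)\, \psi(z/r)\, w_i(y,z) \dint y \dint z \\
= \int_{\{|y|<\delta,\ |z|<1,\ z \in \interior C\}} \varphi_\delta(y)\, \psi(z)\, w_i(x+y,rz) \dint y \dint z.
\end{multline}
For each $(y,z)$ in the last domain of integration, $(x,r) \mapsto (x+y,rz)$ is an affine map from $U \times (0,\rho)$ into $\relint Q$. Therefore \eqref{eq_key} is a convex function of $(x,r)$. Letting $i \to \infty$ on the left-hand side, we find that
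\[
H(x,r) \coloneqq r^{-c} \int_Q \varphi_\delta(y-x)\, \psi(z/r) \dint \nu(y,z)
\]
is convex on $U \times (0,\rho)$. Hence $(x,r) \mapsto \eps^c H(x,\eps r)$ is convex on $U \times (0,\rho/\eps)$ for every $\eps>0$. As $\eps \to 0$, the factor $\psi(z/(\eps r))$ tends to $\One_{\{z=0\}}$, so dominated convergence with respect to $|\nu|$ gives
\[
\eps^c H(x,\eps r) \longrightarrow r^{-c} f_\delta(x) \quad \text{for all } (x,r) \in U \times (0,\infty).
\]
The limit is convex in $(x,r)$, and Lemma \ref{lemma_root} gives the claimed properties of $f_\delta$. If $m=0$, then $f_\delta = \nu(G)$ and we are done.

Now suppose that $m \geq 1$, and let $\delta = 1/j \to 0$. Writing $B(x,s)$ for open balls in $\R^m$, we have
\[
f_\delta(x) = \frac{\int_0^\delta \nu_G(B(x,s)) \dint s}{\int_0^\delta \vol_m(B(x,s)) \dint s}.
\]
By Lebesgue's differentiation theorem for signed measures \cite[Thm.~3.22]{fol99}, the ratio $\nu_G(B(x,s))/\vol_m(B(x,s))$ has a finite limit as $s \to 0$ for almost every $x$. Hence so does $f_\delta(x)$. Applying Theorem \ref{thm_rockafellar} to each set $U$ as above, we see that $f_\delta$ converges locally uniformly on $\relint G$ to a function $f$. This function is $\frac{1}{c+1}$-convex because any two points of $\relint G$ lie in a common $U$. For every continuous $\chi$ with compact support in $\relint G$, we have
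\[
\int \chi f \dint x = \lim_{\delta \to 0} \int \chi f_\delta \dint x = \lim_{\delta \to 0} \int (\chi * \varphi_\delta) \dint \nu_G = \int \chi \dint \nu_G.
\]
Thus $f$ is a density of $\nu|_{\relint G}$, and it is integrable since $\nu$ is finite.
\end{proof}

We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm_main}]
A polytope $Q$ is the disjoint union of the relative interiors of its non-empty faces, so Proposition \ref{prop_limits} gives the inclusion ``$\subset$'' in \eqref{eq_limits}. The inclusion ``$\supset$'' follows from Proposition \ref{prop_concentration}, since $\Lim(Q)$ is closed under addition. Inserting \eqref{eq_limits} into Proposition \ref{prop_reduction}, we get
\[
\W(P) = \sum_{F \in \Phi_{n-1}(P)} \ \sum_{G \in \Phi(F) \cup \{F\}} -\Mc_{1/(n-\dim G)}(G).
\]
Every $G \in \Phi(P)$ occurs here at least once. Repetitions do not matter, because each $\Mc_{1/k}(G)$ is a convex cone. This is clear for $k=1$. For $k \geq 2$ and convex functions $g_1,g_2 \geq 0$, the function $(g_1^k+g_2^k)^{1/k}$ is convex, since the $\ell^k$-norm is convex and increases in each variable on $[0,\infty)^2$. This proves \eqref{eq_main} and shows that $\W(P)$ is a convex cone. The sum in \eqref{eq_main} is direct because its summands consist of measures concentrated on the pairwise disjoint sets $\relint G$.
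\end{proof}

\end{document}
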